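\documentclass[12pt]{article}

\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem*{mainthm}{Theorem~\ref{thm:main}}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\FOX}{\textnormal{FO}$(\{{>}\,0\})$}
\newcommand{\bx}{\bar x}
\newcommand{\bu}{\bar u}
\newcommand{\cnt}[1]{\#{#1}\,}
\newcommand{\val}[1]{[\![#1]\!]}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\word}{\operatorname{word}}
\newcommand{\eow}{{\dashv}}

\begin{document}

\title{A Short Proof for the Approximate Evaluation\\
of First-Order Counting Queries}
\author{Claude}
\date{Autonomous unpublished manuscript}
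\maketitle

\begin{abstract}
Dreier and Rossmanith showed that the counting logic \FOX\ has a
model-checking approximation scheme with linear fpt running time on every
graph class with bounded expansion. Such a scheme never gives a wrong
answer, and it may decline to answer only if a small change to the numbers
in the formula changes its truth value. Most of their proof is spent on
writing a counting term as a sum without negative summands, since
cancellation destroys approximations.

We give a short proof that keeps the negative summands. We arrange the
vertices in a prefix tree and truncate its subtree sizes at the threshold
\emph{before} subtracting. Then all summands are of the order of the
threshold and can safely be rounded. The only result on sparse graphs we
use is that transitive fraternal augmentations can be computed in linear
time. In particular, we do not assume first-order model-checking or
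quantifier elimination.
\end{abstract}

\section{Introduction}

Database queries often count. One asks for the customers with more than a
thousand orders, or for $k$ stores that together reach more than a million
households. The logical core of query evaluation is the
\emph{model-checking problem}, which asks whether a sentence $\phi$ holds in
a structure $G$. For first-order logic it is well understood on sparse
graphs. Dvo\v{r}\'ak, Kr\'al', and Thomas~\cite{DKT13} solve it in time
$f(|\phi|)\norm{G}$ on classes with bounded expansion, and Grohe, Kreutzer,
and Siebertz~\cite{GKS17} in almost linear time on nowhere dense classes.
A first-order formula, however, can only count up to a number that is
bounded in terms of its length.

The logic \FOX\ of Kuske and Schweikardt~\cite{KS17} removes this
restriction. It has formulas $\cnt{y}\phi>N$, stating that $\phi$ holds for
more than $N$ choices of $y$, where the integer $N$ counts as one symbol.
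For example,
\[
\exists x_1\cdots\exists x_k\,
\Bigl(\cnt{y}\bigvee_{j=1}^k E(x_j,y)>N\Bigr)
\]
says that some $k$ vertices together have more than $N$ neighbors. Counting
quantifiers may be nested, and their scope may have any number of free
variables. Dreier and Rossmanith~\cite{DR21} proved that exact
model-checking for this logic is AW[$*$]-hard even on trees of bounded
depth, but that it can be approximated on all classes with bounded
expansion.

Other work on sparse classes evaluates counting formulas exactly and
restricts their shape instead. This includes the logic FOC$_1$ of Grohe and
Schweikardt~\cite{GS18}, the aggregate queries of Toru\'nczyk~\cite{Tor20},
the formulas with a single counting quantifier studied by Dreier, Mock, and
Rossmanith~\cite{DMR23}, and the clique-guarded formulas treated by van
Bergerem and Schweikardt~\cite{BS26}. None of these fragments covers \FOX,
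and we know of no proof of the approximation result besides the original
one.

\paragraph{Results.}
We give a new proof of the main theorem of~\cite{DR21}.

\begin{theorem}[Dreier and Rossmanith]\label{thm:main}
On every class of labeled graphs with bounded expansion, \FOX\ admits a
linear fpt model-checking approximation scheme.
\end{theorem}

That is, given $G$, $\phi$, and $\epsilon>0$, in time
$f(|\phi|,\epsilon)\norm{G}$ we either decide whether $G\models\phi$ or
report correctly that the answer changes if the numbers in $\phi$ are moved
by suitable factors of at most $1+\epsilon$. The algorithm is deterministic
and the same for all classes. As in~\cite{DR21}, linear fpt first-order
model-checking is a special case.

\paragraph{Techniques.}
We eliminate quantifiers from the inside out. To remove a counting
quantifier, one writes the count as a sum of boundedly many weights, each
depending on one free variable, and stores the rounded weights in unary
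predicates. The obstacle is that the natural sum has negative terms.

Here is the simplest case. Let $x_1$ be a node of a rooted tree and $x_2$
one of its children. Are there more than $N$ grandchildren of $x_1$ that are
not children of $x_2$? Their number is $h(x_1)-m(x_2)$, where $m$ counts the
children of a node and $h$ is the sum of $m$ over its children. Both terms
may be huge while their difference is close to $N$, so rounding them is
useless. Dreier and Rossmanith therefore avoid subtraction altogether. They
pass through several normal forms for conjunctive clauses and add ``flip''
arcs to the graph until every negative literal is redundant or negligible.

Instead, we replace $m$ by $\min(m,N+1)$ and let $h$ be the sum of these
\emph{truncated} values. The difference exceeds $N$ in exactly the same
cases as before. Now at most $N+1$ is subtracted, so we may also cut off $h$
at $2(N+1)$. Both numbers are then $O(N+1)$, and rounding them to
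$O(1/\epsilon)$ values causes an error of at most $\epsilon N$.

The general case is hardly different. We describe each vertex by a short
word that lists its in-neighbors in an augmentation of $G$. If these lists
are sorted correctly, the free variables affect only boundedly many nodes of
the prefix tree of the words. The count is then a sum of differences as in
the example. We need no flips, no normal forms for clauses, no nested
function terms, and no prenex form. The augmentations are computed once, and
we never have to show that a modified graph still has bounded expansion.

Several ingredients are borrowed. Quantifier elimination with unary
functions on these classes goes back to~\cite{DKT13} and to Kazana and
Segoufin~\cite{KS13}. Storing rounded weights in predicates and carrying
along an under- and an overapproximation are ideas from~\cite{DR21}, where
an exact sum with negative terms is also derived. Our prefix tree is modeled
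on the quasi-bushes of Dreier, Gajarsk\'y, Kiefer, Pilipczuk, and
Toru\'nczyk~\cite{DGKPT22}, which are built from sorted weak reachability
sets. Our way of sorting is Landau's argument for kings in
tournaments~\cite{Lan53}. What we add is the truncation
(Lemma~\ref{lem:truncate}) and the direct elimination step that it makes
possible.

Section~\ref{sec:defs} fixes the definitions, Section~\ref{sec:proof}
contains the whole proof, and Section~\ref{sec:open} lists two open
questions.

\section{Definitions and Notation}\label{sec:defs}

\paragraph*{Graphs.}
A \emph{labeled graph} $G$ is a finite simple graph $(V,E)$, $V\neq\emptyset$,
together with finitely many labels $P\subseteq V$. Its size $\norm{G}$ is
$|V|+|E|$ plus the sizes of the labels. A class has \emph{bounded expansion}
if for every $r$ there is a bound on the average degree of all graphs
obtained from subgraphs of its members by contracting disjoint connected
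subgraphs of radius at most $r$. We use this notion only through
Proposition~\ref{prop:aug}.

\paragraph*{Logic.}
Formulas of \FOX\ are built from atoms $x=x'$, $E(x,x')$, and $P(x)$ using
$\neg$, $\lor$, $\exists$, and the rule that forms $\cnt{y}\phi>N$ from a
formula $\phi$, a variable $y$, and a \emph{constant} $N\in\mathbf Z$. The
other connectives and $\forall$ are abbreviations. In the length $|\phi|$,
each constant counts as one symbol. We write $\phi(\bx)$ if the non-empty
tuple $\bx$ contains all free variables of $\phi$. The number of vertices
$v$ satisfying $\phi(v\bu)$ is denoted by $\val{\cnt{y}\phi(y\bu)}$. When $G$
is fixed, $\phi\Rightarrow\psi$ means that every assignment satisfying
$\phi$ in $G$ also satisfies $\psi$.

\paragraph*{Model-Checking Approximation Scheme.}
The following notions are those of~\cite{DR21}. Running times refer to a
random access machine with unit-cost arithmetic.

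\begin{definition}
Let $\lambda>1$. A formula is \emph{$\lambda$-similar} to $\phi$ if it arises
from $\phi$ by replacing each occurrence of a constant $N$ by some integer
between $N/\lambda$ and $\lambda N$. A sentence $\phi$ is
\emph{$\lambda$-unstable} on $G$ if some $\lambda$-similar sentence has a
different truth value in $G$.
\end{definition}

\begin{definition}
A \emph{linear fpt model-checking approximation scheme} on a class
$\mathcal C$ is an algorithm that, given $G\in\mathcal C$, a sentence $\phi$,
and $\epsilon>0$, stops within time $f(|\phi|,\epsilon)\norm{G}$ for some
function $f$ and outputs $1$, $0$, or $\bot$. It may output $1$ only if
$G\models\phi$, it may output $0$ only if $G\not\models\phi$, and it may
output $\bot$ only if $\phi$ is $(1+\epsilon)$-unstable on $G$.
\end{definition}

\section{Approximate Model-Checking}\label{sec:proof}

We first introduce the sorted lists (Section~\ref{sec:aug}) and our
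quantifier-free formulas (Section~\ref{sec:flat}). We then replace a
counting term by a short sum of small numbers (Section~\ref{sec:sums}),
round this sum to remove one quantifier (Section~\ref{sec:round}), and
iterate (Section~\ref{sec:iterate}). Throughout, $G$ is the input graph and
$V$ is its vertex set.

\subsection{Transitive Fraternal Augmentations}\label{sec:aug}

\begin{proposition}[{Ne\v{s}et\v{r}il and Ossona de Mendez
\cite[Section~4]{NO08}}]\label{prop:aug}
There is an algorithm that, given $G$ and $R\ge0$, computes directed graphs
$G_0\subseteq G_1\subseteq\dots\subseteq G_R$ on $V$ such that $G_0$ is an
orientation of $G$ and, for $r<R$ and distinct vertices $a,b,v$,
\begin{itemize}
\item if $ab$ and $bv$ are arcs of $G_r$, then $av$ is an arc of $G_{r+1}$;
\item if $av$ and $bv$ are arcs of $G_r$, then $ab$ or $ba$ is an arc of
$G_{r+1}$.
\end{itemize}
For every class $\mathcal C$ with bounded expansion there is a function
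$\Gamma$ such that for $G\in\mathcal C$ all indegrees are at most
$\Gamma(R)$ and the running time is at most $\Gamma(R)\norm{G}$.
\end{proposition}

Let $D_r(v)$ consist of $v$ and its in-neighbors in $G_r$. Then
$D_r(v)\subseteq D_{r+1}(v)$, and for all vertices $a,b,v$, distinct or not,
\begin{align}
a\in D_r(b)\text{ and }b\in D_r(v)
  &\quad\text{implies}\quad a\in D_{r+1}(v),\tag{T}\label{eq:T}\\
a,b\in D_r(v)
  &\quad\text{implies}\quad a\in D_{r+1}(b)\text{ or }b\in D_{r+1}(a).
  \tag{F}\label{eq:F}
\end{align}
Let $\ell_r(v)$ be the list of the vertices $a\in D_r(v)$, sorted by
non-decreasing size of $D_{r+1}(a)\cap D_r(v)$, with ties broken
arbitrarily.

\begin{lemma}\label{lem:sort}
Let $u,v\in V$. If an entry $b$ of $\ell_r(v)$ lies in $D_r(u)$, then $b$ and
all earlier entries lie in $D_{r+3}(u)$.
\end{lemma}

\begin{proof}
Let $a$ be an earlier entry. By~\eqref{eq:T} it suffices to show
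$a\in D_{r+2}(b)$. Suppose this fails, and write
$S(z)=D_{r+1}(z)\cap D_r(v)$. For every $z\in S(b)$ we have
$a\notin D_{r+1}(z)$ by~\eqref{eq:T}, and hence $z\in D_{r+1}(a)$
by~\eqref{eq:F}. Thus $S(b)\subseteq S(a)$. Moreover,
$a\in S(a)\setminus S(b)$. So $|S(b)|<|S(a)|$, although $a$ precedes $b$.
\end{proof}

\subsection{Flat Formulas}\label{sec:flat}

\begin{definition}
A \emph{pointer of level $r$} is a function $g\colon V\to V$ with
$g(v)\in D_r(v)$ for all $v$. A \emph{flat formula of level $r$} is a
boolean combination of atoms $P(x)$ and $g(x)=g'(x')$, where $P$ is any
subset of $V$ and $g,g'$ are pointers of level $r$.
\end{definition}

A flat formula is stored together with arrays for its predicates and
pointers, so it can be evaluated at a tuple in time linear in its length. A
flat formula of level $r$ also has every higher level.

If all sets $D_r(v)$ have size at most $d$, there are pointers
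$f_1,\dots,f_d$ that \emph{enumerate} $D_r$, meaning that
$D_r(v)=\{f_1(v),\dots,f_d(v)\}$ for all $v$. As the identity is a pointer,
every atom of \FOX\ is equivalent in $G$ to a flat formula of level~$0$. For
$E(x,x')$, let $f_1,\dots,f_d$ enumerate $D_0$ and take
\begin{equation}\label{eq:edge}
x\neq x'\land\bigvee_{i=1}^d\bigl(f_i(x)=x'\lor f_i(x')=x\bigr).
\end{equation}

\subsection{Approximating Counting Terms using Truncated Sums}
\label{sec:sums}

In this and the next subsection we fix a flat formula $\psi(y\bx)$ of level
$r$, where $\bx=x_1\dots x_k$, and let $d=\max_v|D_{r+3}(v)|$.

A \emph{color} $c$ assigns a truth value to each atom of $\psi$ whose only
variable is $y$, and a position $c(g)\in\{1,\dots,d\}$ to each pointer $g$
of $\psi$. Let $\Lambda$ be the set of all colors, so that
$|\Lambda|\le(2d)^{|\psi|}$. The color $c_v$ of a vertex $v$ records the
truth values of these atoms at $v$ and the position of each $g(v)$ in
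$\ell_r(v)$. Using an end marker $\eow$, we describe $v$ by the word
\[
\word(v)=c_v\;\ell_r(v)\;\eow
\]
over the alphabet $\Lambda\cup V\cup\{\eow\}$. For any word $w$, let $n(w)$
be the number of vertices $v$ such that $w$ is a prefix of $\word(v)$. In
all sums below, $a$ ranges over $V\cup\{\eow\}$.

Now consider a tuple $\bu\in V^k$. It determines the set of \emph{marked}
words
\[
M=\bigcup_{j=1}^k\bigl\{\,c\,a_1\dots a_p\bigm|
c\in\Lambda,\ 0\le p\le d,\ a_1,\dots,a_p\in D_{r+3}(u_j)\,\bigr\}.
\]
This set is closed under non-empty prefixes and has size at most
$K=k|\Lambda|(d+1)^d$. We call a marked word $c\,a_1\dots a_p$
\emph{accepting} if $\psi$ evaluates to true when its atoms are given the
following values.
\begin{enumerate}
\item An atom without $y$ has its truth value at $\bu$.
\item An atom whose only variable is $y$ has the value assigned by $c$.
\item An atom $g(y)=g'(x_j)$, written in either order, is true iff
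$c(g)\le p$ and $a_{c(g)}=g'(u_j)$.
\end{enumerate}
Let $M^+\subseteq M$ be the set of accepting words. Note that $M$ and $M^+$
depend on $\bu$, while $K$ and the numbers $n(w)$ do not.

\begin{lemma}\label{lem:exact}
For every $\bu\in V^k$,
\[
\val{\cnt{y}\psi(y\bu)}=\sum_{w\in M^+}e(w),
\qquad\text{where}\quad e(w)=\sum_{a:\;wa\notin M}n(wa).
\]
\end{lemma}

\begin{proof}
For each vertex $v$, the first letter of $\word(v)$ is marked and the whole
word is not. So $\word(v)$ has a longest marked prefix
$w_v=c_v\,a_1\dots a_p$, which is followed by another letter. Since $M$ is
closed under non-empty prefixes, for $w\in M$ the number of vertices $v$
with $w_v=w$ is exactly $e(w)$.

It remains to show that $\psi(v\bu)$ holds iff $w_v$ is accepting. For this
we check that the three rules, applied to $w_v$, give each atom its true
value at $v\bu$. This is clear for the first two. For an atom
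$g(y)=g'(x_j)$, let $i=c_v(g)$ be the position of $g(v)$ in $\ell_r(v)$. If
$i\le p$, then $a_i=g(v)$ and the third rule is correct. If $i>p$, the rule
declares the atom false. Were it true, the $i$th entry of $\ell_r(v)$ would
lie in $D_r(u_j)$. By Lemma~\ref{lem:sort}, the first $i$ entries would then
lie in $D_{r+3}(u_j)$, giving a marked prefix longer than $w_v$.
\end{proof}

We could write $e(w)$ as $n(w)$ minus boundedly many terms $n(wa)$, but
these may be arbitrarily large. So we truncate first. For an integer
$L\ge1$ and every word $w$, define the \emph{weights}
\[
m(w)=\min\bigl(n(w),\,L\bigr),\qquad
h(w)=\min\Bigl(\sum_a m(wa),\ (K+1)L\Bigr).
\]
They do not depend on $\bu$. We replace the counting term by
\begin{equation}\label{eq:Z}
Z(\bu)=\sum_{w\in M^+}\Bigl(h(w)-\sum_{a:\;wa\in M}m(wa)\Bigr).
\end{equation}
Each marked word contributes at most one $h$-term and one $m$-term, so this
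sum has at most $2K$ terms. The next lemma says that it equals the count
whenever the count is at most $L$, and that it is at least $L$ otherwise.

\begin{lemma}\label{lem:truncate}
For every $\bu\in V^k$,
\[
\min\bigl(\val{\cnt{y}\psi(y\bu)},\,L\bigr)\le Z(\bu)\le
\val{\cnt{y}\psi(y\bu)}.
\]
\end{lemma}

\begin{proof}
Fix $w\in M^+$ and let $z(w)$ be its summand in~\eqref{eq:Z}. The number
\[
z'(w)=\sum_{a:\;wa\notin M}\min\bigl(n(wa),L\bigr)
\]
lies between $\min(e(w),L)$ and $e(w)$. If $h(w)=\sum_a m(wa)$, then
$z(w)=z'(w)$. Otherwise $h(w)=(K+1)L$ and $z(w)\le z'(w)$. In this case also
$z(w)\ge L$, because we subtract at most $K$ terms, each at most $L$. In
both cases,
\[
\min\bigl(e(w),L\bigr)\le z(w)\le e(w).
\]
Now sum over $w\in M^+$, use
$\sum_w\min(e(w),L)\ge\min\bigl(\sum_w e(w),L\bigr)$, and apply
Lemma~\ref{lem:exact}.
\end{proof}

\subsection{Constructing an Approximate Quantifier-Free Formula}
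\label{sec:round}

Rounding the weights yields a flat formula that tells counts above $B$ from
counts of at most $A$, provided the gap is a fixed fraction of $B$. The case
$A=B=0$, $\rho=1$ is the exact elimination of an existential quantifier.

\begin{lemma}\label{lem:eliminate}
Let $0\le A\le B$ and $\rho$ be integers with $B+1\le\rho\,(B-A+1)$. Given
$\psi$, these integers, and $G_0,\dots,G_{r+3}$, one can compute a flat
formula $\psi'(\bx)$ of level $r+3$ such that
\[
(\cnt{y}\psi>B)\ \Rightarrow\ \psi'\ \Rightarrow\ (\cnt{y}\psi>A).
\]
The length of $\psi'$ is at most $\kappa$ and the running time at most
$\kappa|V|$, where $\kappa$ depends only on $|\psi|$, $k$, $d$, and $\rho$.
\end{lemma}

\begin{proof}
Let $L=B+1$ and $s=\lfloor(B-A)/(2K)\rfloor+1$. Obtain $\tilde Z(\bu)$
from~\eqref{eq:Z} by rounding each $h$-term down and each $m$-term up to a
multiple of $s$. At most $2K$ terms change, each by at most $s-1$, so
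\[
Z(\bu)-(B-A)\le\tilde Z(\bu)\le Z(\bu).
\]
By Lemma~\ref{lem:truncate}, a count above $B$ gives $Z(\bu)\ge B+1$ and
thus $\tilde Z(\bu)>A$. Conversely, $\tilde Z(\bu)>A$ implies that the count
is above $A$. It therefore suffices to express $\tilde Z(\bu)>A$ by a flat
formula.

\smallskip\noindent\emph{The formula.}
Since $2Ks\ge B-A+1$, we have $L/s\le2K\rho$. Hence $\lfloor h(w)/s\rfloor$
and $\lceil m(w)/s\rceil$ always lie in $\{0,\dots,T\}$ for
$T=2K(K+1)\rho$. Let $f_1,\dots,f_d$ enumerate $D_{r+3}$. A \emph{pattern} is
a tuple $\pi=(c,i_1,\dots,i_p)$ consisting of a color and $p\le d$ indices
from $\{1,\dots,d\}$. At a vertex $v$ it spells the word
$\pi(v)=c\,f_{i_1}(v)\dots f_{i_p}(v)$. The marked words of $\bu$ are exactly
the words $\pi(u_j)$. For each pattern $\pi$ and $0\le l\le T$ we introduce
the predicates
\[
H_{\pi,l}=\{\,v\mid\lfloor h(\pi(v))/s\rfloor=l\,\},\qquad
Q_{\pi,l}=\{\,v\mid\lceil m(\pi(v))/s\rceil=l\,\}.
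\]
Let $\mathcal A$ be the set of the following atoms:
\begin{enumerate}
\item all $g(x_j)=g'(x_{j'})$, where $g,g'$ range over $f_1,\dots,f_d$ and
the pointers of $\psi$;
\item the atoms of $\psi$ without $y$;
\item all $H_{\pi,l}(x_j)$ and $Q_{\pi,l}(x_j)$.
\end{enumerate}
From the truth values of these atoms at $\bu$ we can calculate
$\tilde Z(\bu)$ without looking at $G$. The first group tells us which of
the words $\pi(u_j)$ are equal and which extends which by one letter.
Together with the second group, it tells us which of them are accepting.
This identifies the terms of~\eqref{eq:Z}, and the third group gives their
rounded values.

We run this calculation on every truth assignment to $\mathcal A$. Let
$\psi'$ be the disjunction of those assignments, written as conjunctions of
literals, for which the result exceeds $A$. It does not matter how we treat
inconsistent assignments, since no tuple satisfies them. The size of
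$\mathcal A$, the length of $\psi'$, and the time for this step are bounded
in terms of $|\psi|$, $k$, $d$, and~$\rho$.

\smallskip\noindent\emph{The predicates.}
For each vertex $v$, write down $\word(v)$, its prefixes, and all words
$\pi(v)$. This takes bounded time per vertex. The words have length at most
$d+2$ over an alphabet of size $|V|+|\Lambda|+1$. So radix sort numbers the
distinct ones in linear time, and we can index arrays by words. One pass
over the prefixes computes $n$, and hence $m$, for all listed words. For
every other word both values are zero. A second pass adds $m(wa)$ to the sum
for $w$, once for each distinct prefix $wa$, which yields $h$. Finally we
look up the weights of each $\pi(v)$ and fill the arrays for $H_{\pi,l}$ and
$Q_{\pi,l}$.
\end{proof}

\subsection{Iterated Quantifier Elimination}\label{sec:iterate}

We now enclose every formula between two flat formulas, which in turn are
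enclosed between two similar formulas.

\begin{lemma}\label{lem:iterate}
Let $\mathcal C$ have bounded expansion. Given $G\in\mathcal C$,
$\epsilon>0$, and an \FOX-formula $\phi(\bx)$ with at most $q$ nested
quantifiers, one can compute flat formulas $\alpha(\bx)$ and $\beta(\bx)$ of
level $3q$ such that
\[
\phi^-\Rightarrow\alpha\Rightarrow\phi\Rightarrow\beta\Rightarrow\phi^+
\]
holds in $G$ for some formulas $\phi^-,\phi^+$ that are
$(1+\epsilon)$-similar to $\phi$. The lengths of $\alpha$ and $\beta$ are at
most $\kappa$ and the running time is at most $\kappa\norm{G}$, where
$\kappa$ depends only on $\mathcal C$, $|\phi|$, $|\bx|$, $q$, and
$\epsilon$.
\end{lemma}

\begin{proof}
Compute $G_0,\dots,G_{3q}$ once by Proposition~\ref{prop:aug}, and let
$t=\lceil1/\epsilon\rceil+1$. Rename the bound variables so that they differ
from each other and from $\bx$. Read $\exists y\,\chi$ as $\cnt{y}\chi>0$.
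This does not affect similarity, because the constant $0$ cannot be changed.
We proceed by induction on $\phi$.

If $\phi$ is an atom, let $\phi^-=\phi^+=\phi$ and let $\alpha=\beta$ be the
equivalent flat formula from Section~\ref{sec:flat}. For a disjunction, take
the disjunctions of the corresponding formulas for its two parts. For a
negation, negate all five formulas of the chain and reverse their order.

Now let $\phi$ be $\cnt{y}\chi>N$. If $N<0$ or $N\ge|V|$, then $\phi$ is
always true or always false in $G$. We let $\alpha=\beta$ be this truth value
and $\phi^-=\phi^+=\phi$. Otherwise, the induction hypothesis for
$\chi(y\bx)$ gives a chain
$\chi^-\Rightarrow\alpha'\Rightarrow\chi\Rightarrow\beta'\Rightarrow\chi^+$
with $\alpha',\beta'$ of level $3(q-1)$. Let $\delta=\lfloor N/t\rfloor$. As
$t\ge1+1/\epsilon$, we have
\[
N/(1+\epsilon)\le N-\delta\le N+\delta\le(1+\epsilon)N.
\]
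Hence the formulas
\[
\phi^-=(\cnt{y}\chi^->N+\delta)\qquad\text{and}\qquad
\phi^+=(\cnt{y}\chi^+>N-\delta)
\]
are $(1+\epsilon)$-similar to $\phi$. Apply Lemma~\ref{lem:eliminate} to
$\alpha'$ with $(A,B)=(N,N+\delta)$ to obtain $\alpha$, and to $\beta'$ with
$(A,B)=(N-\delta,N)$ to obtain $\beta$. Both times we may take $\rho=t+1$,
because $N+1\le t(\delta+1)$ and thus $B+1\le(t+1)(\delta+1)$. An implication
between two formulas gives an inequality between their counts, so
\begin{align*}
\phi^-&\Rightarrow(\cnt{y}\alpha'>N+\delta)\Rightarrow\alpha
       \Rightarrow(\cnt{y}\alpha'>N)\Rightarrow\phi,\\
\phi&\Rightarrow(\cnt{y}\beta'>N)\Rightarrow\beta
       \Rightarrow(\cnt{y}\beta'>N-\delta)\Rightarrow\phi^+.
\end{align*}

Altogether, Lemma~\ref{lem:eliminate} is called at most $2|\phi|$ times,
always with $d\le\Gamma(3q)+1$, $k\le|\bx|+q$, and $\rho=t+1$. The length
of~\eqref{eq:edge} is bounded in terms of $\Gamma(3q)$ as well. By induction,
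all lengths and the running time are bounded as claimed, independently of
the constants in $\phi$.
\end{proof}

\begin{mainthm}
On every class of labeled graphs with bounded expansion, \FOX\ admits a
linear fpt model-checking approximation scheme.
\end{mainthm}

\begin{proof}
Regard the input sentence $\phi$ as a formula $\phi(x)$ with an unused
variable. Apply Lemma~\ref{lem:iterate} with $q=|\phi|$, and evaluate
$\alpha$ and $\beta$ at an arbitrary vertex.
\begin{itemize}
\item If $\alpha$ holds, then $G\models\phi$, and we output $1$.
\item If $\beta$ fails, then $G\not\models\phi$, and we output $0$.
\item Otherwise $G\not\models\phi^-$ and $G\models\phi^+$. One of these two
sentences disagrees with $\phi$, so $\phi$ is $(1+\epsilon)$-unstable on
$G$, and we output $\bot$.
\end{itemize}
This is a single algorithm with input $G$, $\phi$, and $\epsilon$. On a class
with bounded expansion it runs in time $f(|\phi|,\epsilon)\norm{G}$.
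\end{proof}

\section{Open Questions}\label{sec:open}

Dreier and Rossmanith~\cite{DR21} asked whether Theorem~\ref{thm:main}
extends to nowhere dense classes, with almost linear running time. Our proof
does not settle this. Lemmas~\ref{lem:sort} to~\ref{lem:truncate} hold in
every graph, but the number of marked words is exponential in the indegree
$d$, which is no longer bounded on such classes. Can truncation be combined
with the splitter game of~\cite{GKS17} instead?

The truncation itself uses only that the count is a sum over the unmarked
branches at boundedly many marked nodes of a tree. Does it also lead to
approximation schemes on dense classes with tree-like decompositions, such
as classes of bounded twin-width?

\end{document}
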